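\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\let\eps\varepsilon
\newcommand{\wopt}{w_{\mathrm{opt}}}
\DeclareMathOperator{\conv}{CH}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}

\title{How to Find a Minimum-Width V-Shape in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
Aronov and Dulieu showed that a narrowest balanced V-shape covering $n$ points in the plane can be found in $O(n^2\log n)$ time, and asked whether subquadratic time is possible. We give a deterministic $O(n^{8/5}\log^3n)$-time algorithm. We also reduce the detection of a zero-weight triangle in an $N$-vertex graph to an instance with $O(N^2)$ points. Under the Boolean matrix multiplication conjecture, no combinatorial algorithm can therefore have an exponent below $3/2$.

We then show that near-linear time suffices when the optimum is smaller than half the width of the point set by a constant factor. Finally, we compute a $(1+\eps)$-approximation in time $O(n+\eps^{-2}\log^4(1/\eps))$, which answers a second question of Aronov and Dulieu.
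\end{abstract}

\section{Introduction}

\paragraph*{Motivation.}
A strip is a good model for noisy samples from a nearly straight piece of a curve, but not for samples taken around a corner. For corners, Aronov and Dulieu~\cite{AD} studied covering by a V-shape of minimum width. They obtained an exact algorithm with running time $O(n^2\log n)$ and a $(1+\eps)$-approximation with running time $O((n/\eps)\log n+(n/\eps^{3/2})\log^2(1/\eps))$. Their exact algorithm lists all optimal canonical V-shapes, of which there may be $\Theta(n^2)$. They asked whether one optimal V-shape can be found in subquadratic time, whether the problem is \textsc{3sum}-hard, and whether an approximation can be found in time $O(n+f(1/\eps))$.

We know of no later improvement of their bounds. Aronov, Iacono, \"Ozkan, and Yagnatinsky~\cite{AIOY} treated the version with outliers, in at least quadratic time. The related double-ray center problem has a near-cubic algorithm~\cite{GKS}, and covering by two parallel strips has a quadratic one~\cite{Bae}. For two arbitrary strips, Chung, Maheshwari, and Smid~\cite{CMS} recently improved the approximation scheme of Agarwal, Procopiuc, and Varadarajan~\cite{APV} to time $O(n+\eps^{-3}\log(1/\eps))$.

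Several of our tools come from this literature. Binary search over nested partitions is used for two strips in~\cite{APV,CMS}. Partitioning around a known point is familiar from the planar 2-center problem~\cite{Sharir}, and biclique partitions are standard in geometric optimization~\cite{KS,WZ}. Triangle problems have been reduced to other small covering problems by Chan, He, and Yu~\cite{CHY}.

\paragraph*{Problem statement and results.}
A \emph{balanced V-shape} of \emph{width} $w$ is what remains of a closed convex wedge when we remove the open wedge obtained by moving both of its bounding lines inward by $w$. Let $P$ be a set of $n$ points, not all on a line, whose convex hull $\conv(P)$ has $h$ vertices. Let $\wopt$ be the infimum of the widths of balanced V-shapes covering $P$, and let $W$ be the width of the narrowest strip covering $P$. We work on the real RAM, and use the floor function only in Section~\ref{sec:apx}. We do not assume general position.

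In Section~\ref{sec:exact} we solve the problem exactly in $O(n^{6/5}h^{2/5}\log^3n)=O(n^{8/5}\log^3n)$ time. The starting point, in Section~\ref{sec:cuts}, is that the two arms of an optimal V-shape can be separated by a line that either has one of few directions or passes through the midpoint of an antipodal pair of hull vertices. As a line turns about such a midpoint, points cross it in two opposite senses. If one sense is rare, a few binary searches suffice. A counting argument shows that the two senses can seldom both be frequent.

Section~\ref{sec:lower} gives the reduction from triangle problems, and hence the conditional lower bound of $n^{3/2-o(1)}$ for combinatorial algorithms. We do not close the gap between $3/2$ and $8/5$. Section~\ref{sec:easy} gives an exact $O((n/\sqrt\delta)\log^2n)$-time algorithm for inputs with $\wopt<(1-\delta)W/2$; note that $\wopt\le W/2$ always. Section~\ref{sec:apx} contains the approximation algorithm.

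\section{Reduction to nested cuts}\label{sec:cuts}

A \emph{direction} is a unit vector, and an \emph{arc} is a closed interval of directions. For a direction $u$ and a point $z$, put
\[
H(u)=\max_{p\in P}p\cdot u,\qquad W(u)=H(u)+H(-u),\qquad d_z(u)=H(u)-z\cdot u .
\]
We call $d_z(u)$ the \emph{depth} of $z$ in direction $u$. A pair of directions $(u,v)$ stands for two arms with outer normals $u$ and $-v$, and we define
\[
\cost(u,v)=\max_{p\in P}\,\min\{d_p(u),d_p(-v)\}.
\]
The angle between $u$ and $v$ is the opening angle of the V-shape. Moving each point of $P$ by at most $r$ changes every cost by at most $2r$.

\begin{lemma}\label{lem:pairs}
We have $\wopt=\min_{u,v}\cost(u,v)\le W/2$. Every pair with $u\ne v$ yields, in linear time, a covering balanced V-shape of width $\cost(u,v)$.
\end{lemma}

\begin{proof}
A balanced V-shape of width $w$ has the form
\[
\{z: z\cdot u\le s,\ -z\cdot v\le s'\}\setminus\{z: z\cdot u<s-w,\ -z\cdot v<s'-w\}
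\]
with $u\ne v$. If it covers $P$, then $s\ge H(u)$ and $s'\ge H(-v)$, so $\cost(u,v)\le w$. Conversely, it covers $P$ when $s=H(u)$, $s'=H(-v)$, and $w=\cost(u,v)$. Since the cost is continuous, allowing $u=v$ does not change its infimum. Finally, $\cost(u,u)\le W(u)/2$. \qed
\end{proof}

Our exact algorithms return an \emph{optimal pair}, that is, one of cost $\wopt$. A pair with $u=v$ represents two parallel strips, which are a limit of V-shapes. For degenerate inputs, such as points on two parallel lines, such a limit may be the only optimum.

\begin{remark}
Under the assumption of~\cite{AD} that no two pairs of points span equal or parallel lines, an optimal pair can be replaced in $O(n\log n)$ time by one with $u\neq v$. Split $P$ into disjoint sets $S,S'$ covered by the two arms, and optimize each arm separately. As in the proof of Lemma~\ref{lem:batch} below, its direction can be taken normal to an edge of $\conv(P)$ on its outer side or to an edge of the hull of its own set on its inner side. Parallel arms would have to use the same edge. As $S\cap S'=\emptyset$, this edge would be outer for one arm and inner for the other, which would then have width at least $W>\wopt$.
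\end{remark}

All our algorithms keep the best pair found so far, starting with a pair of cost at most $W/2$, computed in $O(n\log n)$ time. In proving them correct, \emph{we may therefore assume that $\wopt<W/2$}. Pairs with $u=-v$ have cost at least $W$ and are ignored. For all others, $[u,v]$ denotes the shorter arc between $u$ and $v$.

For an arc $J$, possibly the whole circle, and a set $S\subseteq P$, let
\[
f_J(S)=\min_{u\in J}\max_{p\in S}d_p(u),\qquad
\val_J(S)=\max\{f_J(S),\,f_{-J}(P\setminus S)\},
\]
where $f_J(\emptyset)=0$. The two minimizers give a pair of cost at most $\val_J(S)$. A point $o$ is a \emph{pivot} for $J$ if
\[
d_o(u)>\wopt\quad\text{and}\quad d_o(-u)>\wopt\qquad\text{for all }u\in J.
\]
If $J$ contains both directions of an optimal pair, a pivot for $J$ cannot belong to $P$.

\begin{lemma}\label{lem:cut}
Let $[u,v]\subseteq J$ and $w=\cost(u,v)$.
\begin{enumerate}
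\item[(a)] For every $g\in[u,v]$, some set $S=\{p\in P:p\cdot g\ge\tau\}$, $\tau\in\mathbb R$, has $\val_J(S)\le w$.
\item[(b)] If $(u,v)$ is optimal and $o$ is a pivot for $J$, then some set $S=\{p\in P:(p-o)\cdot g\ge0\}$, with $g$ in the interior of $J$, has $\val_J(S)=\wopt$.
\end{enumerate}
\end{lemma}

\begin{proof}
The affine functions $\lambda(z)=w-d_z(u)$ and $\kappa(z)=d_z(-v)-w$ have gradients $u$ and $v$. Each $p\in P$ satisfies $\lambda(p)\ge0$ or $\kappa(p)\le0$. We need a set $S$ with $\lambda\ge0$ on $S$ and $\kappa\le0$ on $P\setminus S$.

Let $F=\alpha\lambda+\beta\kappa$ with $\alpha>0$ and $\beta\ge0$. For $p\in P$, the inequality $\lambda(p)<0$ forces $F(p)<0$, and $\kappa(p)>0$ forces $F(p)\ge0$. Hence $S=P\cap\{F\ge0\}$ works. This proves (a) whenever $g=\alpha u+\beta v$ with $\alpha>0$. In the remaining case $g=v$, take $S=P\cap\{\kappa>0\}$, which has the required form because $P$ is finite.

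For (b), take $\alpha=\kappa(o)>0$ and $\beta=-\lambda(o)>0$, so that $F(o)=0$, and let $g$ be the direction of $\alpha u+\beta v$. If $u\ne v$, then $g$ is interior to $J$. If $u=v$, then $\lambda<0<\kappa$ along the entire line $F=0$. This line thus misses $P$, and $g$ can be moved slightly into the interior of $J$ without changing $S$. \qed
\end{proof}

Let $I$ be an arc of length at most $\pi/2$, running counterclockwise from $g_0$ to $g_1$, and let $o\notin P$. We divide $P$ into four classes. A point $p$ is
\begin{description}
\item[rising] if $(p-o)\cdot g_0<0<(p-o)\cdot g_1$;
\item[falling] if $(p-o)\cdot g_0>0>(p-o)\cdot g_1$;
\item[high] if both products are nonnegative;
\item[low] if both products are nonpositive.
\end{description}
A rising or falling point has a unique \emph{crossing direction} $g$ in the interior of $I$, at which $(p-o)\cdot g=0$. For high and low points this product has a constant nonzero sign on the interior of $I$.

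\begin{lemma}\label{lem:gap}
Let $(u,v)$ be an optimal pair in $I$, and let $o$ be a pivot for $I$. Then $[u,v]$ contains no crossing direction of a rising point, or it contains no crossing direction of a falling point.
\end{lemma}

\begin{proof}
Suppose that $v$ equals $u$ or is counterclockwise from it. A rising point $p$ that crosses in $[u,v]$ has $(p-o)\cdot u\le0\le(p-o)\cdot v$. Then $d_p(u)\ge d_o(u)>\wopt$ and $d_p(-v)\ge d_o(-v)>\wopt$, a contradiction. If $v$ is clockwise from $u$, the same inequalities exclude falling points. \qed
\end{proof}

These lemmas lead to two kinds of \emph{tasks}, each consisting of an arc $J$ and a family of subsets of $P$, called \emph{cuts}.
\begin{description}
\item[parallel] The task $(J,g)$ has the cuts of Lemma~\ref{lem:cut}(a), with parameter $\tau$.
\item[rotating] The task $(J,o)$ has the cuts of Lemma~\ref{lem:cut}(b), with parameter $g$. We require that $J$ have length at most $\pi/2$, that $o\notin P$, and that with respect to $J$ and $o$ there be no rising points or no falling points.
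\end{description}
In both cases the parameter ranges over an open interval and the cuts are nested. To \emph{solve} a task is to minimize $\val_J$ over its cuts and report the corresponding pair.

\section{Computing a minimum-width V-shape}\label{sec:exact}

\begin{theorem}\label{thm:exact}
An optimal pair can be computed deterministically in time $O(n^{6/5}h^{2/5}\log^3n)$, which is $O(n^{8/5}\log^3n)$.
\end{theorem}

We first show how to solve many tasks at once, and then choose the tasks. The points of $P$ are sorted lexicographically in advance. We write
\[
\Phi(m,n)=(mn)^{2/3}+m+n .
\]

\paragraph*{Representing many ranges.}
A \emph{biclique partition} for regions $R_1,\dots,R_m$ is a partition of $\{(i,p):p\in P\cap R_i\}$ into products $Z_\alpha\times P_\alpha$. Its \emph{size} is $\sum_\alpha(|Z_\alpha|+|P_\alpha|)$. The following construction is standard (compare~\cite{Chazelle,WZ}); we include it in the form we need.

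\begin{lemma}\label{lem:biclique}
If each $R_i$ is an intersection of at most two open or closed halfplanes, a biclique partition can be computed within time and size $O(\Phi(m,n)L^2)$, where $L=\log(m+n)$.
\end{lemma}

\begin{proof}
Call $\sum_\alpha\Phi(|Z_\alpha|,|P_\alpha|)$ the \emph{weight} of a partition. It suffices to achieve time and weight $O(\Phi(m,n)L)$ for single halfplanes, since we can then repeat the construction within each product for the second halfplanes. Shift the boundaries infinitesimally so that they miss $P$, without changing any membership, and remove other degeneracies by symbolic perturbation. Treating upper and lower halfplanes separately, we must represent the relation ``lies below'' between $x$ points and $y$ lines. Duality lets us exchange $x$ and $y$.

We use Chazelle's hierarchical cuttings~\cite{Chazelle}. For a constant $\rho>1$ and any $1\le r\le y$, one can compute in $O(yr)$ time nested subdivisions $\Xi_0,\dots,\Xi_{\lceil\log_\rho r\rceil}$ of the plane, where $\Xi_0$ is trivial, $\Xi_i$ has $O(\rho^{2i})$ triangles, and each of these has $O(1)$ children and a list of the at most $y/\rho^i$ lines crossing it. Locate the points in all subdivisions. For each triangle, output the product of its points with the lines that cross its parent and pass above it. By concavity, level $i$ has weight $O((xy)^{2/3}+x+y\rho^i)$. The total time and weight are $O(\Phi(x,y)L+yr)$. It remains to compare each point with the lines crossing its last triangle.

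With $r=y$, at most one line per point remains, and we finish within $O(\Phi(x,y)L+y^2)$. This settles the case $y^2\le x$ and, by duality, the case $x^2\le y$. Otherwise take $r=(x^2/y)^{1/3}$ and put $k=x/r^2\ge1$, so that $y/r=k^2$. Splitting the points of each last triangle into groups leaves $O(r^2)$ subproblems with at most $\lceil k\rceil$ points and $k^2$ lines. In the dual, each costs $O(k^2L)$ by the bound just obtained. Since $yr=r^2k^2=(xy)^{2/3}$, we are done. \qed
\end{proof}

The next lemma explains why we want tasks with disjoint arcs. The hull of a set $P_\alpha$ may be needed by many tasks, but they need different parts of it.

\begin{lemma}\label{lem:extract}
Let $J_1,\dots,J_m$ be arcs with disjoint interiors, in circular order. Given a biclique partition of size $T$ for $R_1,\dots,R_m$, one can find in $O(T+m+n)$ time lexicographically sorted sets $E_i\subseteq P\cap R_i$, of total size $O(T)$, such that
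\[
\min_{p\in E_i}p\cdot u=\min_{p\in P\cap R_i}p\cdot u\qquad\text{for all }u\in J_i .
\]
\end{lemma}

\begin{proof}
Sort all lists $P_\alpha$ together by one bucket sort on ranks, and likewise all lists $Z_\alpha$. Compute each $\conv(P_\alpha)$ in linear time, and merge its inner edge normals with the arcs $J_i$, $i\in Z_\alpha$. These normals cut $J_i$ into pieces; for each piece, add to $E_i$ the vertex that minimizes $p\cdot u$ on it. A normal is interior to at most one arc, so $O(|P_\alpha|+|Z_\alpha|)$ points are added. A final bucket sort orders the sets $E_i$. \qed
\end{proof}

\paragraph*{Solving a batch of tasks.}
A \emph{batch} is a circularly sorted list of tasks whose arcs have disjoint interiors. A \emph{range} of a task is a cut, the complement of a cut, or the set of points met by the cutting line while the parameter runs through an open interval. In the last case the points are those in an open slab or an open wedge: in a rotating task, one half of the swept double wedge is empty. So each range is defined by at most two halfplanes.

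\begin{lemma}\label{lem:batch}
Consider a batch of $m$ tasks. Suppose that, for any choice of one range per task, a biclique partition can be computed within time and size $T\ge m+n$. Then the batch can be solved in $O(T\log n)$ time. In particular, any batch can be solved in $O(\Phi(m,n)\log^3(m+n))$ time, and a single task in $O(n\log n)$ time.
\end{lemma}

\begin{proof}
We first evaluate one given cut $S$ in every task, in total time $O(T)$. Apply Lemma~\ref{lem:extract} to replace $S$ by a set $E$. Subdivide the arc $J$ of the task at the outer normals of $\conv(P)$ and the inner normals of $\conv(E)$. Over all tasks there are $O(T)$ pieces, found by merging. On a piece, $\max_{p\in S}d_p(u)=(a-q)\cdot u$ for fixed points $a,q$. This is a nonnegative sinusoid, hence a concave function of the angle of $u$, and its minimum is at an endpoint. This gives $f_J(S)$. We obtain $f_{-J}(P\setminus S)$ in the same way.

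Now run a binary search in all tasks simultaneously. Parametrize the cuts $S_t$ so that they grow with $t$. Then $f_J(S_t)$ is nondecreasing and $f_{-J}(P\setminus S_t)$ is nonincreasing. After evaluating and recording $S_t$, we may discard all parameters $t'\ge t$ if $f_J(S_t)\ge f_{-J}(P\setminus S_t)$, and all $t'\le t$ otherwise. Call a point \emph{active} if the cutting line meets it at a parameter in the remaining open interval. If no point is active, only one cut remains; we evaluate it and finish the task.

To choose $t$, compute a biclique partition for the sets of active points. For each $P_\alpha$, compute in linear time a constant-size $1/4$-approximation for halfplanes~\cite{Matousek}. This is a subset whose fraction in any halfplane differs from that of $P_\alpha$ by at most $1/4$. Give its points equal weights summing to $|P_\alpha|$, and hand it to all tasks in $Z_\alpha$. Each task takes for $t$ the weighted median of the parameters of the points it receives. This takes $O(T)$ time in total.

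Among active points, having parameter at most $t$ is a halfplane condition, and so is having parameter at least $t$. Each condition therefore holds for at least a quarter of the active points. Thus $O(\log n)$ rounds suffice. The last two claims follow from Lemma~\ref{lem:biclique} and from scanning $P$, respectively. \qed
\end{proof}

\paragraph*{Pairs that enclose a given direction.}

\begin{lemma}\label{lem:directions}
Let $G$ be a set of $m$ directions that includes the four axis directions, and let $L=\log(m+n)$. In $O(\Phi(m,n)L^3+nL^4)$ time one can find a pair whose cost is at most that of every pair $(u,v)$ with $[u,v]\cap G\neq\emptyset$.
\end{lemma}

\begin{proof}
For each axis direction $g$, solve the parallel task $(J,g)$ with $J$ the whole circle. By Lemma~\ref{lem:cut}(a), this leaves only pairs inside an open quadrant.

Store the directions of $G$ inside each quadrant in a balanced search tree. The arc of the root is the quadrant, and the key of a node splits its arc into the arcs of its children. For a node with arc $J$ and key $g$, solve the task $(J,g)$. The highest node whose key is in $[u,v]$ has $[u,v]\subseteq J$, so Lemma~\ref{lem:cut}(a) applies to it. The nodes at depth $i$ form a batch of $O(2^i)$ tasks, and $\sum_i\Phi(2^i,n)=O(\Phi(m,n)+n\log m)$. Now apply Lemma~\ref{lem:batch}. \qed
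\end{proof}

\paragraph*{Pairs in one arc with a pivot.}

\begin{lemma}\label{lem:pivot}
Given an arc $I$ of length at most $\pi/2$ and a point $o\notin P$, one can find in $O(n\log^2n)$ time a pair that is optimal whenever $o$ is a pivot for $I$ and $I$ contains an optimal pair.
\end{lemma}

\begin{proof}
Cut $I$ at the crossing directions of the rising points. Each piece $J$ gives a rotating task $(J,o)$, and these form a batch. The falling points give a second batch. By Lemmas~\ref{lem:gap} and~\ref{lem:cut}(b), it suffices to solve both.

Sort the rising points of $I$ by crossing direction, and likewise the falling points. Every range of these tasks consists of an interval of each list, possibly together with all high points or all low points. Balanced binary trees on the two lists thus give biclique partitions within time and size $O(n\log n)$. Apply Lemma~\ref{lem:batch}. \qed
\end{proof}

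\paragraph*{The algorithm.}

\begin{proof}[of Theorem~\ref{thm:exact}]
Cut the circle at the inner and outer edge normals of $\conv(P)$ and at the axis directions. We obtain $O(h)$ \emph{elementary} arcs. On such an arc $I$ there are fixed vertices $a^+,a^-$ extreme in directions $u$ and $-u$, respectively. Their midpoint $o_I$ satisfies
\[
d_{o_I}(u)=d_{o_I}(-u)=W(u)/2>\wopt\qquad(u\in I),
\]
so it is a pivot for $I$. If $o_I\in P$, then $I$ contains no optimal pair, and we discard it. For the other arcs, let $A_I$ and $B_I$ be the numbers of rising and falling points with respect to $I$ and $o_I$. We claim that
\begin{equation}\label{eq:count}
\sum_I A_IB_I\le n^2 .
\end{equation}
Indeed, if $p$ is rising and $q$ is falling, then $(p-q)\cdot g$ changes from negative to positive as $g$ moves counterclockwise through the interior of $I$. For a given ordered pair $(p,q)$, this happens at only one direction on the circle.

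For each of the four classes of points, apply Lemma~\ref{lem:biclique} to the $O(h)$ wedges that define it. In $O(\Phi(h,n)\log^2n)$ time this gives all $A_I$ and $B_I$, and afterwards any class of any arc can be listed in time proportional to its size. Fix a threshold $b\ge1$. Call $I$ \emph{light} if $\min\{A_I,B_I\}\le b$, and \emph{heavy} otherwise.

Let $G$ contain the endpoints of all elementary arcs, including the discarded ones. For each light arc, add the crossing directions of its rising points or of its falling points, whichever are fewer. Then $|G|=O(hb)$. We handle three possibilities for an optimal pair $(u,v)$.

\emph{Case 1: $[u,v]$ meets $G$.}
Lemma~\ref{lem:directions} finds an optimal pair in time $O(\Phi(hb,n)\log^3n+n\log^4n)$.

\emph{Case 2: $[u,v]$ misses $G$ and lies in a light arc.}
The set $G$ cuts each light arc $I$ into pieces $J$ for which $(J,o_I)$ is a rotating task. One of the pieces contains $[u,v]$, and by Lemma~\ref{lem:cut}(b) its task yields an optimal pair. All these tasks form one batch, which we solve in $O(\Phi(hb,n)\log^3n)$ time.

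\emph{Case 3: $[u,v]$ lies in a heavy arc.}
Apply Lemma~\ref{lem:extract} to the heavy arcs $I$ and their high points, and again to the arcs $-I$ and the low points. Let $Q_I$ consist of the two sets extracted for $I$, all rising and falling points of $I$, and $a^+,a^-$.

Replacing $P$ by $Q_I$ changes no depth in a direction of $I$ or $-I$. For a cut through $o_I$ with normal interior to $I$, it also preserves the largest depth of the cut in each direction of $I$, and that of its complement in each direction of $-I$. So the procedure of Lemma~\ref{lem:pivot}, applied to $I$ and $o_I$, creates the same tasks with the same solutions for $Q_I$ as for $P$. We run it on $Q_I$.

A heavy arc has $A_I+B_I\le2A_IB_I/b$. By~\eqref{eq:count} and Lemma~\ref{lem:extract},
\[
\sum_{I\text{ heavy}}|Q_I|=O\bigl(n^2/b+\Phi(h,n)\log^2n\bigr).
\]
The time for this case is $O(\log^2n)$ times that sum.

Altogether we spend
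\[
O\bigl(\Phi(hb,n)\log^3n+(n^2/b)\log^2n+\Phi(h,n)\log^4n\bigr)
\]
time. For $b=\Theta(n^{4/5}h^{-2/5})$, both $\Phi(hb,n)$ and $n^2/b$ are $O(n^{6/5}h^{2/5})$, and $\Phi(h,n)$ is smaller by a polynomial factor. \qed
\end{proof}

\section{A conditional lower bound}\label{sec:lower}

In the \textsc{Exact Triangle} problem we are given $N\times N$ integer matrices $A,B,C$ with entries in $[-M,M]$, where $M\ge1$, and must decide whether $A_{ik}+B_{jk}+C_{ij}=0$ for some $i,j,k$. Triangle detection in a graph is the special case with entry $0$ for an edge and $1$ for a non-edge.

\begin{theorem}\label{thm:lower}
From an instance of \textsc{Exact Triangle} one can compute, in time $N^2\log^{O(1)}(NM)$, a set of $O(N^2)$ points with $O(\log(NM))$-bit integer coordinates and a number $w$, such that $\wopt\le w$ if and only if the instance has a solution.
\end{theorem}

Thus an $O(n^c)$-time algorithm for V-shapes, $c\ge1$, solves \textsc{Exact Triangle} with polynomially bounded entries in $N^{2c}\log^{O(1)}N$ time, in the same model of computation. A combinatorial algorithm with $c<3/2$ would detect triangles in truly subcubic time, and so refute the combinatorial Boolean matrix multiplication conjecture~\cite{VW}. We do not claim the exponent $3/2$ for unrestricted algorithms, since \textsc{Exact Triangle} is now known to be truly subcubic~\cite{AVW}. However, a near-linear algorithm of any kind would solve \textsc{Exact Triangle} in near-quadratic time.

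The idea of the reduction is as follows. The hull is almost a unit circle, and it forces both arms into one of $N^2$ narrow ranges of slopes, which selects $i$ and $j$. The space between the arms must then pass through a hole in the $i$th cluster on the left and a hole in the $j$th cluster on the right, which selects $k$.

\begin{proof}
By repeating indices, assume that $N$ is even and larger than a suitable constant. Indices run from $0$ to $N-1$. Put
\[
\Delta=N^{-2},\qquad \eta=(NM)^{-5},\qquad e=\frac1{100M},\qquad
u(t)=\frac{(-t,1)}{\sqrt{1+t^2}} .
\]
The slopes $t_{ij}=\Delta\,(Ni+j-(N^2-1)/2)$ are the odd multiples of $\Delta/2$ in $(-1/2,1/2)$. Let $T_{ij}=\{t_{ij}+s\eta^3:|s|\le5N\}$. The directions in the $2N^2$ arcs $\pm u(T_{ij})$ are called \emph{special}.

\emph{The inner points.}
Let $L_i=\eta^2(-1,-2t_{i0})$ and $R_j=\eta^2(1,2\Delta j)$. The segment $L_iR_j$ has slope $t_{ij}$; let $o_{ij}$ be its midpoint. The $i$th \emph{left cluster} consists of the points $L_i+(0,\alpha\eta^5)$ with the following \emph{offsets} $\alpha$. Start with the integers in $[-10N,10N]$ and, for every $k$, replace $4k-1,4k,4k+1$ by the two numbers $4k+eA_{ik}\pm1$. The $j$th \emph{right cluster} is built around $R_j$ in the same way, replacing $-4k-1,-4k,-4k+1$ by $-4k+eB_{jk}\pm1$. In each cluster, consecutive offsets differ by at most $1.01$, except at $N$ \emph{holes} of length exactly $2$.

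We add the \emph{guards} $(0,\pm\eta)$ and $\pm\eta(1,l\Delta)$, for all integers $|l|\le N^2/2$. Cluster points and guards are the \emph{inner points}. They have norm at most $2\eta$.

\emph{The hull.}
Put
\[
c_{ij}=-eC_{ij}/2,\qquad o^\pm_{ij}=o_{ij}+(0,(c_{ij}\pm1)\eta^5),\qquad a^\pm_{ij}=o^\pm_{ij}\pm u(t_{ij}).
\]
Let $K$ be the polygon defined by $a^-_{ij}\cdot u(t)\le z\cdot u(t)\le a^+_{ij}\cdot u(t)$, for all $i,j$ and both endpoints $t$ of $T_{ij}$. The set $P$ consists of the vertices of $K$ and the inner points.

Each constraint has the form $z\cdot g\le1+O(\eta^2)$ for a unit normal $g$, so the inner points lie in $K$. Also $a^\pm_{ij}=\pm u(t_{ij})+O(\eta^2)$ satisfies the constraints of all other special arcs with slack $\Omega(\Delta^2)$. Hence $a^\pm_{ij}$ is the vertex of $K$ extreme throughout $\pm u(T_{ij})$. Any other vertex is the intersection of two constraint lines whose normals $g',g''$ are consecutive and belong to different special arcs. The angle $\gamma$ between them satisfies $\sin\gamma=\Omega(\Delta)$, so this vertex is
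\begin{equation}\label{eq:vertex}
\frac{g'+g''}{1+g'\cdot g''}+O(\eta^2/\Delta).
\end{equation}

\emph{Depths in special directions.}
Fix $i,j$, and write $c=c_{ij}$ and $t=t_{ij}+s\eta^3\in T_{ij}$. Let $y^\pm(z)$ be the signed vertical distance of $z$ above the line through $o^\pm_{ij}$ with slope $t$. Since $u(t_{ij})\cdot u(t)=1+O(N^2\eta^6)$,
\begin{equation}\label{eq:depth}
d_z(\pm u(t))=1\mp\frac{y^\pm(z)}{\sqrt{1+t^2}}+O(N^2\eta^6).
\end{equation}
The error term is $o(e\eta^5)$. A point with offset $\alpha$ has $y^\pm=(\alpha-c\mp1+s)\eta^5$ in left cluster $i$, and $y^\pm=(\alpha-c\mp1-s)\eta^5$ in right cluster $j$.

Now let the upper arm have parameter $s_1$ and the lower arm parameter $s_2$. The offsets with $y^+<0$ for the upper arm and $y^->0$ for the lower arm form the \emph{windows}
\begin{equation}\label{eq:windows}
(c-1-s_2,\ c+1-s_1)\qquad\text{and}\qquad(c-1+s_2,\ c+1+s_1)
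\end{equation}
in the left and right cluster, respectively. Their signed lengths sum to $4$, their centers sum to $2c$, and their endpoints lie in $[-6N,6N]$.

\emph{A solution gives $\wopt\le1+O(N^2\eta^6)$.}
Suppose that $A_{ik}+B_{jk}+C_{ij}=0$, and take $s_1=s_2=c-4k-eA_{ik}$. The windows are then exactly the holes centered at $4k+eA_{ik}$ and $-4k+eB_{jk}$. By~\eqref{eq:depth}, it remains to check that no other point of $P$ lies between the two parallel lines through $o^\pm_{ij}$.

Over any bounded range of abscissae, these lines are within vertical distance $O(N\eta^3)$ of the line $\ell$ through $L_i$ and $R_j$. The other clusters are at distance $\Omega(\Delta\eta^2)$ from $\ell$, the guards at distance $\Omega(\Delta\eta)$, and all vertices $a^\pm_{i'j'}$ at distance $\Omega(1)$. A vertex~\eqref{eq:vertex} whose normals both point up, or both point down, is also at distance $\Omega(1)$, since $u(t)\cdot u(t')\ge3/5$ for $|t|,|t'|\le1/2$. By the symmetry of the slopes, the remaining two vertices are within $O(\eta^2/\Delta)$ of $(\pm x,0)$ for some $2<x<5$. As $|t_{ij}|\ge\Delta/2$, they are at distance $\Omega(\Delta)$ from $\ell$. All these distances are much larger than $N\eta^3$.

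\emph{If $\wopt\le1+e\eta^5/100$, there is a solution.}
We first show that any direction $g$ can be replaced by a special one without increasing the depth of any inner point. If $g$ is not special, write $g=\xi g'+\zeta g''$, with $g',g''$ as in~\eqref{eq:vertex} and $\xi\ge\zeta\ge0$. We have $(\xi+\zeta)^2-1=2\xi\zeta(1-\cos\gamma)$ and $\xi+\zeta+1\le4\xi$, so $\xi+\zeta-1\ge\zeta(1-\cos\gamma)/2$. One vertex is extreme for all three directions, and an inner point $z$ has depth $1+O(\eta)$ in both $g'$ and $g''$. Hence
\begin{align*}
d_z(g)-d_z(g')&=(\xi+\zeta-1)\,d_z(g')+\zeta\,(d_z(g'')-d_z(g'))\\
&\ge\zeta\,(\Omega(\Delta^2)-O(\eta))\ \ge\ 0 .
\end{align*}

So two arms of width $1+e\eta^5/100$ with special outer normals cover the inner points. In a special direction $g$ we have $d_z(g)=1-z\cdot g+O(\eta^2)$. The guards $(0,\pm\eta)$ therefore force one normal to point up and one down; call them $u(t_1)$ and $-u(t_2)$. If $t_1$ and $t_2$ were in different intervals $T_{ij}$, some $l\Delta$ would lie between them, at distance at least $\Delta/3$ from both. One of the guards $\pm\eta(1,l\Delta)$ would then have depth $1+\Omega(\Delta\eta)$ for both arms. Thus $t_1$ and $t_2$ lie in the same interval $T_{ij}$.

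Shorten both windows~\eqref{eq:windows} by $e/50$ at each end. By~\eqref{eq:depth}, they now contain no offset of their clusters, so each has signed length at most $2$. Since the lengths sum to $4-4e/50$, each is at least $2-4e/50$. Hence each window lies in a hole, and its center is within $2e/50$ of the center of that hole. Adding the two centers, we find $k,k'$ with
\[
\bigl|\,4(k-k')+e\,(A_{ik}+B_{jk'}+C_{ij})\bigr|\le4e/50 .
\]
The second summand has absolute value at most $0.03$, so $k=k'$. By integrality, $A_{ik}+B_{jk}+C_{ij}=0$.

Finally, round all coordinates to multiples of $\eta^6$, with error $O(\eta^6)$. This changes $\wopt$ by $O(\eta^6)$, so the threshold $1+e\eta^5/200$ still separates the two cases. Scaling by $\eta^{-6}$ makes the coordinates integers. \qed
\end{proof}

\section{A near-linear algorithm for well-separated arms}\label{sec:easy}

In the instances just constructed, $\wopt$ is very close to $W/2$, and a solution corresponds to almost parallel arms. Neither feature is expected of a sample from a real corner, and the problem becomes easy if either is absent.

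\begin{theorem}\label{thm:easy}
Let $0<\alpha\le1$ and $0<\delta\le1/2$.
\begin{enumerate}
\item[(a)] In $O((n/\alpha)\log n)$ time one can find a pair that is optimal whenever some optimal pair has opening angle at least $\alpha$.
\item[(b)] In $O((n/\sqrt\delta)\log^2n)$ time one can find a pair that is optimal whenever $\wopt<(1-\delta)W/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), take $O(1/\alpha)$ directions $g$ spaced at most $\alpha$ apart. For each, solve the parallel task $(J,g)$ with $J$ the whole circle. The claim follows from Lemmas~\ref{lem:cut}(a) and~\ref{lem:batch}.

For (b), compute a \emph{$\delta$-kernel} of $P$: a subset of $O(1/\sqrt\delta)$ points whose width in every direction $u$ is at least $(1-\delta)W(u)$. This can be done within $O(n/\sqrt\delta)$ time~\cite{Chan}. The kernel has $O(1/\sqrt\delta)$ elementary arcs. If $a^+,a^-$ are its extreme points on such an arc $I$, and $o$ is their midpoint, then
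\begin{equation}\label{eq:kernel}
d_o(\pm u)\ge(a^+-a^-)\cdot u/2\ge(1-\delta)W(u)/2\qquad(u\in I).
\end{equation}
Under the hypothesis of (b), $o$ is a pivot for $I$. Apply Lemma~\ref{lem:pivot} to each arc with $o\notin P$. A pair not contained in one arc encloses an endpoint of an arc, and we treat these endpoints as in (a). \qed
\end{proof}

\section{A $(1+\eps)$-approximation in linear time}\label{sec:apx}

\begin{theorem}\label{thm:apx}
For $0<\eps\le1/2$, a pair of cost at most $(1+\eps)\wopt$ can be computed in $O(n+\eps^{-2}\log^4(1/\eps))$ time. If $\wopt>0$, so can a covering balanced V-shape of at most that width.
\end{theorem}

It suffices to obtain the factor $1+O(\eps)$. We first shrink the input. The construction is the one used for strips in~\cite{APVk,CMS}; we check that it also works for V-shapes.

\begin{lemma}\label{lem:coreset}
In $O(n+\eps^{-2})$ time one can compute a set $Q$ of $O(\eps^{-2})$ points such that, for every pair,
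\[
\cost_Q-O(\eps\wopt)\le\cost_P\le(1+O(\eps))\cost_Q+O(\eps\wopt).
\]
\end{lemma}

\begin{proof}
Chung, Maheshwari, and Smid~\cite{CMS} compute in $O(n)$ time two strips covering $P$ whose width is at most $10$ times the smallest possible, and hence at most $10\wopt$. Place $O(1/\eps)$ evenly spaced parallel lines in each strip, and project each point to the nearest line of a strip containing it. The resulting set $P'$ has the same costs as $P$, up to $O(\eps\wopt)$.

On each line, let $a,b$ be the extreme projected points, and divide $ab$ into $\lceil1/\eps\rceil$ equal segments. Put the first and last point of each nonempty segment into $Q$. Then $Q\subseteq P'$ and $\conv(Q)=\conv(P')$, so both sets define the same depths.

Let $p\in P'$ lie between the points $q,q'$ kept from its segment, with $q$ nearer to $a$. One of $|aq|$ and $|q'b|$, say the first, is at least $(1-\eps)|ab|/2$. Then $p=q+\theta(q-a)$ for some $0\le\theta\le4\eps$. In every direction,
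\[
d_p=(1+\theta)d_q-\theta d_a\le(1+4\eps)d_q .
\]
Thus $\cost_Q\le\cost_{P'}\le(1+4\eps)\cost_Q$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:apx}]
By Lemma~\ref{lem:coreset} we may replace $P$ by $Q$; the case of a collinear $Q$ is trivial. Run Theorem~\ref{thm:easy}(b) with $\delta=1/2$. This leaves only the case $W/4\le\wopt<W/2$.

Take the $O(1)$ elementary arcs of a $1/2$-kernel. Split each of them at the at most two directions where $(a^+-a^-)\cdot u=W$. On a piece where $(a^+-a^-)\cdot u\ge W$, the midpoint of $a^+a^-$ is a pivot by~\eqref{eq:kernel}. Unless it is an input point, we apply Lemma~\ref{lem:pivot}.

On any other piece, \eqref{eq:kernel} gives $W(u)\le2W$. Let $g_0,g_1$ be its endpoints, and put $x(s)=(1-s)g_0+sg_1$ for $0\le s\le1$. For input points $p,q$ we have $|(q-p)\cdot g_0|,|(q-p)\cdot g_1|\le2W$, and $|x(s)|\ge1/\sqrt2$. Hence the depths $d_p(\pm x(s)/|x(s)|)$ are $O(W)$-Lipschitz functions of $s$. Subdivide the piece at $O(1/\eps)$ values of $s$ spaced at most $\eps$ apart. If an optimal pair lies in one of the resulting small arcs, and $g$ is an endpoint of that arc, then
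\[
\cost(g,g)\le\wopt+O(\eps W)=(1+O(\eps))\wopt .
\]

Let $G$ consist of the $O(1/\eps)$ endpoints of all pieces and small arcs. We have shown that either Lemma~\ref{lem:pivot} has found an optimal pair, or some pair $(u,v)$ with $[u,v]\cap G\ne\emptyset$ has cost $(1+O(\eps))\wopt$. It remains to apply Lemma~\ref{lem:directions} to $G$. Since $\Phi(\eps^{-1},\eps^{-2})=O(\eps^{-2})$, all this takes $O(\eps^{-2}\log^4(1/\eps))$ time.

Finally, compute the cost $w$ of the best pair on the original set. If its directions coincide and $w>0$, rotate one of them by an angle of at most $\eps w/D$, where $D$ is the diagonal of the bounding box of $P$. This adds at most $\eps w$ to the cost, and Lemma~\ref{lem:pairs} gives the V-shape. \qed
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:exact} and~\ref{thm:apx} answer the questions of~\cite{AD} on subquadratic time and on time $O(n+f(1/\eps))$. Theorem~\ref{thm:exact} also bears on their question about \textsc{3sum}: a near-linear-time reduction from \textsc{3sum} to the V-shape problem would solve \textsc{3sum} in $n^{8/5}\log^{O(1)}n$ time.

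The main remaining question is the right exponent. If every elementary arc is treated as light, then by~\eqref{eq:count} and the Cauchy--Schwarz inequality our algorithm creates only $O(h+\sum_I\sqrt{A_IB_I})=O(n\sqrt h)$ tasks. This matches the exponent $3/2$ of Section~\ref{sec:lower}, so the whole gap comes from the range searching needed to solve the tasks. Can that cost be avoided, or is there a stronger reduction?

It would also be interesting to lower the dependence on $\eps$ in Theorem~\ref{thm:apx}, and to find subquadratic algorithms for a few outliers~\cite{AIOY} and for the double-ray center~\cite{GKS}.

\end{document}
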